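# Elliptic Dyson Models of Type $(C_N^\vee,C_N)$ and the Classification of Determinantal Particle Systems in an Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an elliptic Dyson model in an interval with four coupling parameters, which may depend on time. We prove that it is well posed and determinantal for all positive Bessel dimensions at the two walls and for every initial configuration, including multiple points and points on the walls. Katori's six elliptic determinantal processes in an interval are cases in which the four theta exponents are $0$ or $1$. We also prove the converse. If a system of $N\ge3$ Brownian particles in an interval, with arbitrary smooth time-dependent pair forces, is determinantal for even one initial law, then it belongs to this family.

## 1 Introduction and main results

A particle system is called *determinantal* when one kernel produces all of its space-time correlation functions as determinants. The basic example is Dyson's model with $\beta=2$ [3]. Using the determinant evaluations of Rosengren and Schlosser [17], Katori [9] constructed six elliptic determinantal processes in an interval. They correspond to the reduced affine root systems $B_N,B_N^\vee,C_N,C_N^\vee,BC_N,D_N$ and start from distinct interior points. He found their stochastic differential equations (SDEs) for $B_N,C_N,D_N$. In [9, Section 6] he left open the other three systems of SDEs, the non-reduced root systems, and the elliptic extension of noncolliding Bessel processes of general dimension.

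The same six families were later described as noncolliding Brownian bridges [10]. General boundary parameters are available at the trigonometric level: Assiotis [1] obtained kernels, from arbitrary initial configurations, for noncolliding diffusions with quadratic diffusion coefficient and linear drift, such as the Jacobi process. Well-posedness of related singular SDEs is studied in [15]. The aim of this paper is to find *all* determinantal systems of $N\ge 3$ Brownian particles with smooth pair forces in an interval.

Fix $N\ge2$ and $0<t_*\le\infty$, and put
$$n=N-1,\qquad I=(0,\pi),\qquad \mathbb W=\{\mathbf x: 0<x_1<\dots<x_N<\pi\}.$$
The interval $[0,\pi r]$ of [9] is recovered by Brownian scaling. For a drift $\mathbf b=(b_1,\dots,b_N)$, smooth in $t$ and $\mathbf x\in\mathbb W$, and independent standard Brownian motions $W_j$, consider
$$dX_j(t)=dW_j(t)+b_j(t,\mathbf X(t))\,dt,\qquad j=1,\dots,N.\tag{1.1}$$
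A *solution* is a continuous adapted process in $\overline{\mathbb W}$ with the following two properties almost surely.

- **(S1)** $\mathbf X(t)\in\mathbb W$ for almost every $t$.
- **(S2)** The $j$-th equation holds, in integrated form, on every compact time interval during which $X_j$ touches neither a wall nor another particle.

A wall that is reached therefore reflects instantaneously. We call a solution *determinantal* if, at each fixed $t\in(0,t_*)$, almost surely no particle lies on a wall, and all multi-time correlation functions have the form $\det[\mathbb K(t_a,x_a;t_b,x_b)]$. The kernel $\mathbb K(s,x;t,y)$ may be complex. It is only required to be continuous in $(x,y)\in I^2$ for each $s,t\in(0,t_*)$.

For a nome $p\in(-1,1)$ define
$$\theta_1(x)=\sin\frac x2\prod_{m\ge1}(1-2p^m\cos x+p^{2m}),\qquad \theta_2(x)=\theta_1(x+\pi),\qquad A_1=\frac{\theta_1'}{\theta_1},\quad A_2=\frac{\theta_2'}{\theta_2},$$
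$$A_+(x)=2\sum_{m\ge1}\frac{p^{m-1}\sin 2mx}{1-p^{2m}},\qquad A_-(x)=2\sum_{m\ge1}\frac{p^{m-1}\sin(2m-1)x}{1-p^{2m-1}}.$$
Let $p,g_1,g_2,g_+,g_-$ be smooth real functions of $t$. The *elliptic Dyson model of type $(C_N^\vee,C_N)$* is (1.1) with
$$\begin{aligned}b_j(t,\mathbf x)&=b(t,x_j)+\sum_{k\ne j}\{A_1(x_j-x_k)+A_1(x_j+x_k)\},\\ b&=g_1A_1+g_2A_2+g_+A_++g_-A_-,\end{aligned}\tag{1.2}$$
under the conditions
$$|p|<1,\qquad g_1,g_2>-\tfrac12,\qquad \frac{dp}{dt}=(2N-2+g_1+g_2)\,p+g_+.\tag{1.3}$$
The Bessel dimensions at $0$ and $\pi$ are $2g_1+1$ and $2g_2+1$.

To describe the kernel, put $\lambda=\theta_1^2/\theta_2^2$, $\omega=(\theta_1\theta_2)^n$, $c=\big(\sum_{m\in\mathbb Z}(-1)^mp^{m^2}\big)^4$, and
$$\begin{aligned}U&=\frac{(\partial_t+\frac12\partial_x^2+b\,\partial_x)\omega}{\omega}-\frac{cn}8\Big\{\frac{2g_1+n-1}{\lambda}+(2g_2+n-1)\lambda\Big\},\\ \mathcal L&=\partial_t+\tfrac12\partial_x^2+b\,\partial_x-U.\end{aligned}\tag{1.4}$$
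We shall see that $U$ is a smooth function of $t$ and $\xi=\sin^2(x/2)\in[0,1]$. Let $Y$ be the one-particle solution of $dY=dW+b(t,Y)dt$, and define
$$G(s,x;t,y)\,dy=\mathbb E_{s,x}\big[e^{-\int_s^tU(s',Y(s'))ds'};\ Y(t)\in dy\big].$$
Let $\mathcal E_t$ be the $N$-dimensional space spanned by
$$f_j=\theta_1^{2j}\theta_2^{2(n-j)},\qquad j=0,\dots,n,$$
at $p=p(t)$. For $\mathbf u\in\overline{\mathbb W}$ put $\ell_jf=(\partial_\xi^{\,m}f)(u_j)$, where $m=\#\{k<j:u_k=u_j\}$.

**Theorem 1.1.** *Assume (1.3) on $[0,t_*)$. For every $\mathbf u\in\overline{\mathbb W}$, the system (1.1)–(1.2) has a solution started at $\mathbf u$. It is unique in law, has no collisions at positive times, and is determinantal with kernel*
$$\mathbb K_{\mathbf u}(s,x;t,y)=\sum_{j=1}^N\ell_j\big[G(0,\cdot\,;s,x)\big]\,M_j(t,y)-\mathbf 1(s>t)\,G(t,y;s,x).\tag{1.5}$$
*Here $M_j$ is the unique solution of $\mathcal LM_j=0$ with $M_j(t,\cdot)\in\mathcal E_t$ and $\ell_kM_j(0,\cdot)=\delta_{jk}$.*

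The coefficients of $M_j$ in the basis $(f_k)$ obey an explicit tridiagonal linear ODE (Lemma 2.2). When the $u_j$ are distinct, $M_j(0,\cdot)$ is the elliptic Lagrange interpolation function
$$\prod_{k\ne j}\frac{\theta_1(x-u_k)\theta_1(x+u_k)}{\theta_1(u_j-u_k)\theta_1(u_j+u_k)}.$$

For $p=q^2>0$ and $q=e^{\pi i\tau}>0$ the model has a more symmetric form. Write $\vartheta_\nu=\vartheta_\nu(x/2\pi;\tau)$ for the Jacobi theta functions in the notation of [9], and $A_\nu=\partial_x\log\vartheta_\nu$. Put $g_+=q^2(g_0+g_3)$ and $g_-=q(g_0-g_3)$. Then
$$b=\sum_{\nu=0}^3g_\nu A_\nu,\qquad \frac{dp}{dt}=\mathcal Np,\qquad \mathcal N=2(N-1)+g_0+g_1+g_2+g_3.\tag{1.6}$$
The four exponents and the pair term match the five orbits of the non-reduced affine root system $(C_N^\vee,C_N)$. For constant $g_\nu$ with $\mathcal N>0$ we may take $\tau=i\mathcal N(t_*-t)/2\pi$. We show in Section 3.4 that the processes of [9, Theorem 1.1] are the following cases.

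| type | $(g_0,g_1,g_2,g_3)$ | $\mathcal N$ |
|---|---|---|
| $B_N$ | $(0,1,0,0)$ | $2N-1$ |
| $B_N^\vee$ | $(0,1,1,0)$ | $2N$ |
| $C_N$ | $(1,1,1,1)$ | $2N+2$ |
| $C_N^\vee$ | $(1,1,0,0)$ | $2N$ |
| $BC_N$ | $(1,1,0,1)$ | $2N+1$ |
| $D_N$ | $(0,0,0,0)$ | $2N-2$ |

In particular, (1.2) supplies the three missing systems of SDEs.

We turn to the converse. Katori [8] showed that a representation by a determinantal martingale makes a process determinantal. Our second theorem shows that the drift of a determinantal process always comes from such a determinant.

**Theorem 1.2.** *Let $N\ge2$ and let $\mathbf b$ be any smooth drift on $(0,t_*)\times\mathbb W$. Suppose that some solution of (1.1) on $(0,t_*)$ is determinantal. Then there are smooth real functions $V,\psi_1,\dots,\psi_N$ on $(0,t_*)\times I$ such that*
$$(\partial_t+\tfrac12\partial_x^2-V)\psi_i=0,\qquad \Psi:=\det[\psi_i(t,x_j)]>0\ \text{ on }\mathbb W,\qquad \mathbf b=\nabla\log\Psi .$$

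The third theorem shows that Theorem 1.1 is complete among systems with pair forces.

**Theorem 1.3.** *Let $N\ge3$ and $b_j=\sum_{k\ne j}a_{jk}(t,x_j,x_k)$, with arbitrary smooth functions $a_{jk}$ of $t\in(0,t_*)$ and two distinct points of $I$. If some solution of (1.1) on $(0,t_*)$ is determinantal, then the drift has the form (1.2), with uniquely determined smooth parameters satisfying (1.3) on $(0,t_*)$.*

One-body forces are included in the $a_{jk}$. No symmetry, gradient structure or prescribed singularity is assumed. The theta functions, the value $\beta=2$ and the speed of the modular parameter are all consequences of the determinantal property.

Several ingredients have earlier sources. Langmann and Takemura [13, Corollary 3.1] proved that products of powers of theta functions solve a non-stationary Inozemtsev equation. For constant $g_\nu$, their identity contains the relation (1.6) and the equation for the function $D$ in (2.5) below. Operators preserving polynomials of bounded degree, and the quartic that governs them, come from the theory of quasi-exact solvability [19]; see [18] for stationary many-body models. Evolving interpolation functions by the backward equation is the method of [8, 9, 1], and multiple initial points were treated for the Dyson model in [11]. Section 4.2 is related to the problem of recovering a matrix from its principal minors [14], but is self-contained.

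Section 2 constructs the martingale functions. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Section 6 contains remarks and open problems, and Appendix A proves the theta-function identities.

## 2 Invariant spaces and determinantal martingales

### 2.1 Itô's formula at the walls

Let $F$ be smooth on $\overline{\mathbb W}$, with vanishing normal derivative on the faces $x_1=0$ and $x_N=\pi$. Itô's formula for $F(\mathbf X)$ holds without boundary terms as long as $\mathbf X$ stays in a set where the particles are uniformly separated and all $b_j\sin x_j$ are bounded. The same is true if $F$ also depends smoothly on time.

To see this, take a smooth nondecreasing map $\iota_\eta$ of $[0,\pi]$ onto itself which is constant near each wall and is the identity on $[\eta,\pi-\eta]$, with $|\iota_\eta'|\le C$ and $|\iota_\eta''|\le C/\eta$. By (S2), Itô's formula applies to $F(\iota_\eta(X_1),\dots,\iota_\eta(X_N))$. The Neumann condition bounds its integrands uniformly in $\eta$. Now let $\eta\to0$ and use (S1).

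### 2.2 The invariant space

Put $\varphi=\log\lambda$ and
$$d=4\Big(\sum_{m\in\mathbb Z}p^{m^2}\Big)^4-2c,\qquad h=4\Big(\sum_{m\ge0}p^{m(m+1)/2}\Big)^4.$$
The following classical identities are derived in Appendix A.

**Lemma 2.1.** *For $|p|<1$ and $x\in I$ we have $c,h>0$ and*
$$\begin{gathered}\varphi_x=2(A_1-A_2)>0,\qquad \varphi_x^2=c(\lambda+\lambda^{-1})+d,\qquad A_-\varphi_x=h,\\ (A_1+A_2)\varphi_x=2pA_+\varphi_x-\varphi_{xx},\qquad \partial_p\varphi=-A_+\varphi_x .\end{gathered}\tag{2.1}$$
*The map $p\mapsto d/c$ is a diffeomorphism of $(-1,1)$ onto $(-2,\infty)$. Moreover,*
$$\theta_1(x)^2\theta_2(y)^2-\theta_2(x)^2\theta_1(y)^2=\theta_2(0)^2\,\theta_1(x-y)\theta_1(x+y).\tag{2.2}$$

**Lemma 2.2.** *Let $b$ be as in (1.2), and assume the differential equation in (1.3). Put $e=\frac d4(g_1-g_2)+hg_-$. Then*
$$\varphi_t+\tfrac12\varphi_{xx}+\{b+n(A_1+A_2)\}\varphi_x=\frac c4\,\frac{2g_1+2n-1}{\lambda}+e-\frac c4(2g_2+2n-1)\lambda.\tag{2.3}$$
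*The potential $U$ is smooth in $(t,\xi)$ for $\xi\in[0,1]$. With $l=j-n/2$ and $j'=n-j$,*
$$\mathcal Lf_j=\frac c4\,j(2j+2g_1-1)f_{j-1}+\Big(\frac d2l^2+el\Big)f_j+\frac c4\,j'(2j'+2g_2-1)f_{j+1}.\tag{2.4}$$

*Proof.* Put $S=g_1+g_2+2n$. By (2.1), the left side of (2.3) equals
$$\Big(Sp+g_+-\frac{dp}{dt}\Big)A_+\varphi_x+\frac{1-S}2\varphi_{xx}+\frac{g_1-g_2}4\varphi_x^2+hg_-.$$
The first term vanishes, and $\varphi_{xx}=\frac c2(\lambda-\lambda^{-1})$. This gives (2.3).

The function $U$ is even, $2\pi$-periodic and analytic near the real axis, apart from at most double poles at $\pi\mathbb Z$. By (2.1), $\lambda\sim cx^2/4$ at $0$. The two terms of $U$ therefore have the same leading part $n(2g_1+n-1)/2x^2$, which cancels. The same happens at $\pi$. Hence $U$ is smooth in $\xi$.

Since $f_j=\omega e^{l\varphi}$, we have
$$\frac{\mathcal Lf_j}{f_j}=\frac{cn}8\Big\{\frac{2g_1+n-1}{\lambda}+(2g_2+n-1)\lambda\Big\}+l\cdot(\text{right side of (2.3)})+\frac{l^2}2\varphi_x^2 .$$
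Collecting the powers of $\lambda$ gives (2.4). ∎

### 2.3 Determinantal martingale functions

In (2.4) the coefficients of $f_{-1}$ and $f_{n+1}$ vanish. Thus $\mathcal L\big(\sum_jm_j(t)f_j\big)=0$ is a linear ODE for $(m_0,\dots,m_n)$, and each element of $\mathcal E_0$ extends uniquely to a solution $M(t,\cdot)\in\mathcal E_t$ on $[0,t_*)$.

Let $D(t,\mathbf x)$ be the determinant of a basis of these solutions evaluated at $x_1,\dots,x_N$. By the Vandermonde formula and (2.2), after a choice of sign,
$$D(t,\mathbf x)=C(t)\prod_{j<k}\theta_1(x_k-x_j)\theta_1(x_k+x_j),\qquad C(t)>0.\tag{2.5}$$
So $\partial_j\log D$ is the pair term in (1.2).

Put $\Delta(\mathbf x)=\prod_{j<k}(\xi(x_k)-\xi(x_j))$. The product formula for $\theta_1$ shows that $D/\Delta$ is smooth and strictly positive on $\overline{\mathbb W}$. This quotient is the determinant obtained by applying the divided differences
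$$f\mapsto f[\xi(x_1),\dots,\xi(x_j)],\qquad j=1,\dots,N,\tag{2.6}$$
to the basis. At $\mathbf x=\mathbf u$ these functionals have the same span as $\ell_1,\dots,\ell_N$. Hence the functions $M_j$ of Theorem 1.1 exist and are unique.

## 3 Proof of Theorem 1.1

### 3.1 One particle

By Section 2.1, $\xi=\sin^2(Y/2)$ satisfies
$$d\xi=\sqrt{\xi(1-\xi)}\,dW+\mu(t,\xi)\,dt.\tag{3.1}$$
Here $\mu$ is smooth, $\mu(t,0)=\alpha_1$ and $\mu(t,1)=-\alpha_2$, where $\alpha_i=(2g_i+1)/4>0$. By the Yamada–Watanabe theorem, (3.1) has a pathwise unique solution in $[0,1]$.

On a compact time interval,
$$\alpha(1-\xi)-C\xi\le\mu\le C(1-\xi)-\alpha\xi$$
for some constants $\alpha,C>0$. Jacobi diffusions with these two drifts have transition densities. By the comparison theorem [16, Section IX.3], the law of $\xi$ at a later time has no atom at $0$ or $1$. Thus $Y$ exists, is unique and satisfies (S1) and (S2).

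Write $G_{s,t}$ for the Feynman–Kac operator with kernel $G$. Norms in $C^k$ refer to the variable $\xi\in[0,1]$.

**Lemma 3.1.** *For $T<t_*$ and $k\ge0$ there is a constant $C$ such that*
$$\|G_{s,t}f\|_{C^k}\le C(t-s)^{-k}\|f\|_\infty,\qquad 0\le s<t\le T,\quad f\in C[0,1].$$

*Proof.* Put $b^0=\frac{g_1}2\cot\frac x2-\frac{g_2}2\tan\frac x2$ and $w=\int_0^x(b-b^0)\,dx$. Then $e^w\mathcal Le^{-w}=\partial_t+J-v$, where
$$J=\tfrac12\xi(1-\xi)\partial_\xi^2+\{\alpha_1(1-\xi)-\alpha_2\xi\}\partial_\xi,\qquad v=U+w_t+\tfrac12w_{xx}+\tfrac12w_x^2+b^0w_x.$$
Both $w$ and $v$ are smooth in $(t,\xi)$. Let $S^\alpha_{s,t}$ be the Markov evolution generated by $J$. It preserves polynomials, and differentiating its backward equation on polynomials gives the familiar intertwining
$$\partial_\xi S^\alpha_{s,t}=e^{-\int_s^t(\alpha_1+\alpha_2)}\,S^{\alpha+(1/2,1/2)}_{s,t}\,\partial_\xi .\tag{3.2}$$
By density, $S^\alpha_{s,t}$ is bounded on every $C^k$, uniformly in $s$ and $t$.

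We couple two copies of the $J$-diffusion as $\xi$ and $\xi+\zeta$, using the three-type Wright–Fisher diffusion [4, Section 8.2] with $d\langle\xi,\zeta\rangle=-\xi\zeta\,dt$ and
$$d\zeta=\sqrt{\zeta(1-\zeta)}\,dW'-(\alpha_1+\alpha_2)\zeta\,dt.$$
For time-dependent rates it is obtained as a weak limit from piecewise constant rates. The supermartingale $\zeta$ reaches $[\frac12,1]$ with probability at most $2\zeta(s)$. Until then, $\exp\{-4\zeta(s')/(\eta+t-s')\}$ is a submartingale in $s'\in[s,t]$ for every $\eta>0$. Letting $\eta\to0$ gives
$$\mathbb P(\zeta(t)>0)\le\Big(2+\frac4{t-s}\Big)\zeta(s).$$
Hence $\|\partial_\xi S^\alpha_{s,t}f\|_\infty\le C(t-s)^{-1}\|f\|_\infty$. Splitting $[s,t]$ into $k$ equal parts and using (3.2), we obtain the asserted bound for $S^\alpha$.

By Girsanov's theorem,
$$e^{w(s)}G_{s,t}e^{-w(t)}=\sum_{m\ge0}(-1)^m\int_{s<s_1<\dots<s_m<t}S^\alpha_{s,s_1}v(s_1)S^\alpha_{s_1,s_2}\cdots v(s_m)S^\alpha_{s_m,t}\,d\mathbf s .$$
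In the $m$-th term some time gap is at least $(t-s)/(m+1)$. Use the smoothing bound on that factor, the $C^0$ bound to its right and the $C^k$ bound to its left. The norm of the term from $C^0$ to $C^k$ is at most $C^{m+1}(m+1)^k(t-s)^{m-k}/m!$. Summing proves the lemma. ∎

We need three consequences.

**(a)** The measure $G(s,x;t,dy)$ has bounded divided differences of every order in $\xi(x)$, in total variation. It is therefore a $C^\infty$ function of $\xi\in[0,1]$ in that norm.

**(b)** Its $\xi$-derivatives converge in total variation as $s\downarrow0$, uniformly in $\xi$. Indeed,
$$\|G_{0,t}f-G_{s,t}f\|_\infty=\|(G_{0,s}-1)G_{s,t}f\|_\infty\le Cs\|G_{s,t}f\|_{C^2},$$
and we interpolate with the bounds of Lemma 3.1.

**(c)** In the variables $(t,y)\in(s,t_*)\times I$ the measure solves a parabolic equation with smooth coefficients. Interior estimates, applied to its divided differences, show that $G(s,x;t,y)$ is smooth in $(\xi(x),y)\in[0,1]\times I$.

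### 3.2 Distinct interior initial points

Start independent copies $Y_1,\dots,Y_N$ from $\mathbf x\in\mathbb W$ at time $s$, and let $T$ be their first collision time. By Section 2.3,
$$Z(t)=\frac{D(t,\mathbf Y(t))}{D(s,\mathbf x)}\exp\Big\{-\sum_j\int_s^tU(s',Y_j(s'))\,ds'\Big\}$$
is a martingale, bounded on compact time intervals. It is positive before $T$ and zero at $T$. The densities $Z(t\wedge T)$ thus define a probability law $\mathbb P_{s,\mathbf x}$ under which no collision occurs. Since $dZ=Z\sum_j\partial_j\log D\,dW_j$ before $T$, Girsanov's theorem shows that this law solves (1.1)–(1.2).

Now take any solution from $(s,\mathbf x)$, stopped when a gap between particles first equals $\eta$. Its pair drift is bounded, so Girsanov's theorem removes it. What remains are $N$ copies of (3.1). The stopped law is therefore uniquely determined. Since $\mathbb P_{s,\mathbf x}$ has no collisions, letting $\eta\to0$ proves uniqueness.

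The Karlin–McGregor path-switching argument [7] preserves the Feynman–Kac weight. Hence the transition density is
$$\mathsf p(s,\mathbf x;t,\mathbf y)=\frac{D(t,\mathbf y)}{D(s,\mathbf x)}\det[G(s,x_i;t,y_j)].\tag{3.3}$$
Take $t_0=0$ and $\mathbf x^{(0)}=\mathbf u\in\mathbb W$. The joint density at times $t_1<\dots<t_L$ is
$$\prod_{m=1}^L\det\big[G(t_{m-1},x^{(m-1)}_i;t_m,x_j^{(m)})\big]\cdot\det\big[M_i(t_L,x_j^{(L)})\big].$$
Itô's formula gives $G_{s,t}M_j(t,\cdot)=M_j(s,\cdot)$. So the Gram matrix of this product of determinants is $[M_j(0,u_i)]$, the identity. For such a density the Eynard–Mehta theorem [5, 2] gives determinantal correlations with kernel
$$\sum_jG(0,u_j;s,x)M_j(t,y)-\mathbf 1(s>t)G(t,y;s,x).$$
This is (1.5).

### 3.3 Arbitrary initial points

Divide both $D(s,\mathbf x)$ and the determinant in (3.3) by $\Delta(\mathbf x)$. This replaces the evaluations at the $x_i$ by the functionals (2.6). By (a), (b) and the positivity of $D/\Delta$, the density $\mathsf p(s,\mathbf x;t,\cdot)$ converges in $L^1(\mathbb W)$ as $(s,\mathbf x)\to(0,\mathbf u)$, for every $\mathbf u\in\overline{\mathbb W}$. Denote the limit by $\mathsf p(0,\mathbf u;t,\cdot)$.

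The laws $\mathbb P_{0,\mathbf x}$ are tight. Indeed, for $f(x)=\cos mx$, the pair contribution to the drift of $\sum_jf(X_j)$ is
$$\sum_{j<k}\big\{(f'(x_j)-f'(x_k))A_1(x_j-x_k)+(f'(x_j)+f'(x_k))A_1(x_j+x_k)\big\}.$$
This is bounded on compact time intervals, and so is $bf'$. The sums $\sum_j\cos mx_j$, $1\le m\le N$, embed $\overline{\mathbb W}$ in $\mathbb R^N$, so tightness follows.

Take a weak limit of $(\mathbf X,\mathbf W)$ as $\mathbf x\to\mathbf u$. It is continuous and starts at $\mathbf u$. For each $s>0$, the law of the path and of the Brownian increments after time $s$ converges in total variation. The limit is the mixture of the laws $\mathbb P_{s,\mathbf y}$ with density $\mathsf p(0,\mathbf u;s,\mathbf y)$. We have thus obtained a solution with no collisions at positive times.

For any solution from $\mathbf u$, (S1) gives times $s\downarrow0$ with $\mathbf X(s)\in\mathbb W$ almost surely. By Section 3.2, $\mathbf X(t)$ has density $\mathbb E\,\mathsf p(s,\mathbf X(s);t,\cdot)$. Since $\mathbf X(s)\to\mathbf u$, this density is $\mathsf p(0,\mathbf u;t,\cdot)$. Uniqueness follows.

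Finally, the sum in (1.5) does not change if $(\ell_j)$ is replaced by the basis (2.6) and $(M_j)$ by the dual basis. By (c), $\mathbb K_{\mathbf u}$ is then continuous in $\mathbf u\in\overline{\mathbb W}$, locally uniformly in $(x,y)\in I^2$. The determinantal formulas pass to the limit, and Theorem 1.1 is proved. ∎

### 3.4 The six reduced types

Let the $g_\nu$ in (1.6) be constant and put $\Theta=\prod_\nu\vartheta_\nu^{g_\nu}$. Applying the identities of Appendix A.2 to $\Theta\omega$ gives
$$\Theta\mathcal L\Theta^{-1}=\partial_t+\tfrac12\partial_x^2+\tfrac12\sum_\nu g_\nu(g_\nu-1)A_\nu'+(\text{a function of }t).\tag{3.4}$$
Suppose that every $g_\nu$ is $0$ or $1$. Then, up to a factor depending only on the times, $\Theta(s,x)G(s,x;t,y)/\Theta(t,y)$ is a Brownian transition density. It is absorbed at the walls where $\Theta$ vanishes and reflected at the others, as in [10].

Up to factors depending on $\tau$, and with $v=x/2\pi$,
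$$\vartheta_1(2v;2\tau)\propto\vartheta_1\vartheta_2,\quad \vartheta_0(2v;2\tau)\propto\vartheta_0\vartheta_3,\quad \vartheta_1(v;\tau/2)\propto\vartheta_0\vartheta_1,\quad \vartheta_1(2v;\tau)\propto\vartheta_0\vartheta_1\vartheta_2\vartheta_3.$$
For the exponents in the table, $\Theta$ is therefore the one-body factor $k_1^R$ of [9]. So (3.3) is the transition density of [9, Section 3].

## 4 Proof of Theorem 1.2

Let $\mathbf X$ be a determinantal solution. Then $\mathbf X(t)\in\mathbb W$ almost surely for each $t$. The kernel provides continuous densities $\rho(s,\mathbf x)$ of $\mathbf X(s)$ and $\rho(s,\mathbf x;t,\mathbf y)$ of $(\mathbf X(s),\mathbf X(t))$.

Inside a smooth convex domain with closure in $\mathbb W$, the solution is an ordinary diffusion. When killed at the boundary of the domain, it has a continuous, strictly positive transition density. Comparison with these killed diffusions shows that both densities $\rho$ are strictly positive.

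Fix $t\in(0,t_*)$ and put
$$P_\varepsilon(\mathbf x,\mathbf y)=\frac{\rho(t-\varepsilon,\mathbf x;t,\mathbf y)}{\rho(t-\varepsilon,\mathbf x)}.$$
We shall compare the short-time behaviour of $P_\varepsilon$ with an exact factorization forced by the kernel.

### 4.1 Short-time asymptotics

**Lemma 4.1.** *Fix $\mathbf x,\mathbf y\in\mathbb W$. Put $\mathbf x_\sigma=\mathbf x+\sigma(\mathbf y-\mathbf x)$ and $\kappa(\mathbf x)=\operatorname{dist}(\mathbf x,\partial\mathbb W)^2/10$. As $\varepsilon\downarrow0$,*
$$\begin{gathered}P_\varepsilon(\mathbf x,\mathbf y)=\frac{e^{-|\mathbf y-\mathbf x|^2/2\varepsilon}}{(2\pi\varepsilon)^{N/2}}R_\varepsilon(\mathbf x,\mathbf y)+O(e^{-\kappa(\mathbf x)/\varepsilon}),\\ \log R_\varepsilon\to\int_0^1\mathbf b(t,\mathbf x_\sigma)\cdot(\mathbf y-\mathbf x)\,d\sigma .\end{gathered}\tag{4.1}$$
*If $\mathbf b=\nabla\log\Psi$ with $\Psi$ smooth and positive, and $\mathcal V=\Psi^{-1}(\partial_t+\frac12\sum_j\partial_j^2)\Psi$, one may take*
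$$R_\varepsilon=\frac{\Psi(t,\mathbf y)}{\Psi(t-\varepsilon,\mathbf x)}\exp\Big\{-\varepsilon\int_0^1\mathcal V(t,\mathbf x_\sigma)\,d\sigma+o(\varepsilon)\Big\}.\tag{4.2}$$

*Proof.* Let $\mathcal B$ be the closed ball about $\mathbf x$ of radius $\frac12\operatorname{dist}(\mathbf x,\partial\mathbb W)$. Choose $\chi\in C_c^\infty(\mathbb W)$ equal to $1$ near the convex hull of $\mathcal B\cup\{\mathbf y\}$. Let $\Gamma$ be the transition density in $\mathbb R^N$ for a smooth compactly supported drift $\widehat{\mathbf b}$ that agrees with $\mathbf b$ on the support of $\chi$, at times near $t$.

Apply Itô's formula to $\chi(\mathbf z)\int\Gamma(s,\mathbf z;t,\mathbf y')\phi(\mathbf y')d\mathbf y'$, where $\phi$ is a test function supported near $\mathbf y$. With $L$ the generator of (1.1), we get for almost all $(\mathbf x',\mathbf y')$ with $\mathbf y'$ near $\mathbf y$
$$\begin{aligned}P_\varepsilon(\mathbf x',\mathbf y')={}&\chi(\mathbf x')\Gamma(t-\varepsilon,\mathbf x';t,\mathbf y')\\&+\mathbb E\Big[\int_{t-\varepsilon}^t(\Gamma L\chi+\nabla\chi\cdot\nabla\Gamma)(s,\mathbf X(s);t,\mathbf y')\,ds\ \Big|\ \mathbf X(t-\varepsilon)=\mathbf x'\Big].\end{aligned}\tag{4.3}$$
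Both $\Gamma$ and $\nabla\Gamma$ are bounded away from the spatial diagonal [6, Chapter 1]. So the integrand is bounded, and it vanishes until $\mathbf X$ leaves $\mathcal B$. The probability of leaving is $O(e^{-\kappa(\mathbf x)/\varepsilon})$, uniformly for $\mathbf x'$ near $\mathbf x$. By continuity, the resulting bound on $P_\varepsilon-\Gamma$ holds at $(\mathbf x,\mathbf y)$.

By Girsanov's theorem, $\Gamma$ is the Gaussian density times
$$R_\varepsilon=\mathbb E\exp\Big\{\int\widehat{\mathbf b}\cdot d\mathbf B-\tfrac12\int|\widehat{\mathbf b}|^2ds\Big\}.$$
Here $\mathbf B(t-\varepsilon+\varepsilon\sigma)=\mathbf x_\sigma+\sqrt\varepsilon\,\mathbf B^0(\sigma)$, with $\mathbf B^0$ a standard Brownian bridge. The exponent converges in probability to the line integral in (4.1). Its exponential moments are bounded, because $d\mathbf B^0=d\mathbf W-\mathbf B^0d\sigma/(1-\sigma)$ and $\int_0^1|\mathbf B^0|\,d\sigma/(1-\sigma)$ has Gaussian tails. This proves (4.1).

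In the gradient case, obtain $\widehat{\mathbf b}$ by cutting off $\log\Psi$. Itô's formula turns the exponent into $\log\Psi(t,\mathbf y)-\log\Psi(t-\varepsilon,\mathbf x)-\int\widehat{\mathcal V}(s,\mathbf B(s))ds$, where $\widehat{\mathcal V}$ is bounded and equals $\mathcal V$ near the segment. Bounded convergence gives (4.2). ∎

### 4.2 Kernels with exactly $N$ particles at two times

**Lemma 4.2.** *Let $K$ be a complex kernel on an infinite set $E$. Suppose that its principal minors of order $N$ are nonzero and those of higher order vanish. Then $K(x,y)=\mathsf f(x)\mathsf g(y)^{\mathsf T}$ for row-vector functions $\mathsf f,\mathsf g:E\to\mathbb C^N$. The values of $\mathsf f$, or of $\mathsf g$, at any $N$ distinct points are linearly independent.*

*Proof.* A principal submatrix of order $N+2$ is singular. Suppose it has rank $N+1$. Its adjugate is then $uv^{\mathsf T}$, where $u$ and $v$ are nonzero right and left null vectors. The diagonal of the adjugate vanishes, so $u$ and $v$ have disjoint supports. One support has at most $N$ points. A principal minor of order $N$ containing it would vanish, which is impossible.

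So all these submatrices have rank $N$. For a fixed $N$-point set $S$ it follows that $K(x,y)=K(x,S)K(S,S)^{-1}K(S,y)$. The independence follows from the nonvanishing of the minors of order $N$. ∎

Write $\langle\mathsf f\rangle$ for the span of the components of $\mathsf f$. A nonzero element of $\langle\mathsf f\rangle$ or $\langle\mathsf g\rangle$ has at most $N-1$ zeros. For a tuple $\mathbf x$, let $\mathsf f(\mathbf x)$ be the matrix with rows $\mathsf f(x_i)$.

**Lemma 4.3.** *Let $K$ be a kernel on a disjoint union $E\sqcup\widetilde E$ of infinite sets. Assume the following.*

1. *A principal minor vanishes if it has more than $N$ points in one of the two sets.*
2. *It is nonzero if it has $0$ or $N$ points in each set. Denote by $\rho(\mathbf x,\mathbf y)$ the minor on $N$-tuples $\mathbf x\subset E$ and $\mathbf y\subset\widetilde E$.*
3. *For some $(N+1)$-tuples $\mathbf x\subset E$ and $\mathbf y\subset\widetilde E$, the matrix $\Pi_{ab}=\rho(\mathbf x\setminus x_a,\mathbf y\setminus y_b)$ is invertible.*

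*Let $\mathsf f\mathsf g^{\mathsf T}$ and $\tilde{\mathsf f}\tilde{\mathsf g}^{\mathsf T}$ be factorizations of $K$ on $E$ and $\widetilde E$ as in Lemma 4.2. Then, for all $N$-tuples,*
$$\rho(\mathbf x,\mathbf y)=F(\mathbf x)H(\mathbf y)\det[k(x_i,y_j)]$$
*for some functions $F$ and $k$, where $H$ is either $\det\tilde{\mathsf f}$ or $\det\tilde{\mathsf g}$.*

*Proof.* We first claim that one of the following holds:

- all columns $K(\cdot,z)|_{\widetilde E}$, $z\in E$, lie in $\langle\tilde{\mathsf f}\rangle$;
- all rows $K(z,\cdot)|_{\widetilde E}$, $z\in E$, lie in $\langle\tilde{\mathsf g}\rangle$.

Suppose that the column of $z_1$ and the row of $z_2$ fail these conditions. For an $N$-point set $S\subset\widetilde E$, let
$$K^S=K-K(\cdot,S)K(S,S)^{-1}K(S,\cdot).$$
On $\widetilde E$, the function $K^S(\cdot,z_1)$ is the column of $z_1$ minus its interpolant from $\langle\tilde{\mathsf f}\rangle$ at $S$. Thus $K^S(w,z_1)\ne0$ exactly when the column agrees with no element of $\langle\tilde{\mathsf f}\rangle$ on $S\cup\{w\}$. The same holds for rows.

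We can choose $S$ and $w\in\widetilde E\setminus S$ with $K^S(w,z_1)K^S(z_2,w)\ne0$. Indeed, start with any $S$, and take $w_1,w_2$ with $K^S(w_1,z_1)\ne0$ and $K^S(z_2,w_2)\ne0$. If neither point serves both purposes, replace one point of $S$ by the pair $w_1,w_2$. On the resulting set of $N+1$ points, each of the two remainders has exactly $N$ zeros, so it is not in the corresponding span. Any splitting of that set as $S\cup\{w\}$ then works.

The restriction of $K^S$ to $E$ satisfies Lemma 4.2. Hence $K^S(z_1,z)K^S(z,z_2)\ne0$ for all but finitely many $z\in E$. The directed graph of nonzero entries of $K^S$ on $E\cup\{w\}$ therefore has a cycle through $w$. Take a shortest one. It has no edge that skips forward, so it is the only cycle through $w$ on its vertex set. The principal minor of $K^S$ on that set has exactly one nonzero term. This gives a nonzero principal minor of $K$ with $N+1$ points in $\widetilde E$, contrary to assumption 1. The claim is proved.

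Transposing $K$ if necessary, we may now write $K(w,z)=\tilde{\mathsf f}(w)\mathsf a(z)^{\mathsf T}$ for $w\in\widetilde E$ and $z\in E$. The claim with $E$ and $\widetilde E$ exchanged leaves two cases.

In the first case, $K(z,w)=\mathsf f(z)\tilde{\mathsf a}(w)^{\mathsf T}$, and
$$\rho(\mathbf x,\mathbf y)=\det\mathsf f(\mathbf x)\,\det\tilde{\mathsf f}(\mathbf y)\,\det\begin{pmatrix}\mathsf g(\mathbf x)^{\mathsf T}&\tilde{\mathsf a}(\mathbf y)^{\mathsf T}\\ \mathsf a(\mathbf x)^{\mathsf T}&\tilde{\mathsf g}(\mathbf y)^{\mathsf T}\end{pmatrix}.$$
Up to row and column factors, the entries of $\Pi$ are then maximal minors of a $2N\times(2N+2)$ matrix of full rank. Up to alternating signs and a common factor, these are the complementary $2\times2$ minors of a basis of its null space. So $\Pi$ has rank at most $2<N+1$, contrary to assumption 3.

In the second case, $\mathsf a^{\mathsf T}=C\mathsf g^{\mathsf T}$ for a constant matrix $C$, and
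$$\rho(\mathbf x,\mathbf y)=\det\mathsf g(\mathbf x)\,\det\tilde{\mathsf f}(\mathbf y)\,\det\begin{pmatrix}\mathsf f(\mathbf x)&K(\mathbf x,\mathbf y)\\ C&\tilde{\mathsf g}(\mathbf y)^{\mathsf T}\end{pmatrix}.$$
Let $\mathsf M$ be the same block matrix formed with the $(N+1)$-tuples of assumption 3. Up to row and column factors, $\Pi$ is the matrix of cofactors of the upper right block of $\mathsf M$. By Jacobi's complementary minor identity, that matrix of cofactors has determinant $\pm(\det\mathsf M)^N\det C$. So $C$ is invertible. Taking its Schur complement gives the lemma, with $k=K-\mathsf fC^{-1}\tilde{\mathsf g}^{\mathsf T}$. ∎

### 4.3 Identification of the drift

Let $\mathbf x\in\mathbb W$ and let $\mathbf y$ be close to $\mathbf x$. Add the point $x_0=y_0=x_1/2$ to both tuples, and form
$$\Pi_{ab}=P_\varepsilon(\mathbf x\setminus x_a,\mathbf y\setminus y_b),\qquad 0\le a,b\le N.$$
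By (4.1), the diagonal entries are at least $e^{-|\mathbf y-\mathbf x|^2/2\varepsilon}$ for small $\varepsilon$. The other entries are $O(e^{-\kappa'/\varepsilon})$, where $\kappa'>0$ can be chosen locally uniformly in $\mathbf x$ and independently of the nearby point $\mathbf y$. So, for $\mathbf y$ close enough to $\mathbf x$, dividing each row by its diagonal entry makes $\Pi$ exponentially close to the identity.

In particular, for all small $\varepsilon$, Lemma 4.3 applies to $\mathbb K$ at the times $t-\varepsilon$ and $t$. Along a sequence $\varepsilon\downarrow0$ the same choice of $H$ occurs, and
$$P_\varepsilon(\mathbf x,\mathbf y)=F_\varepsilon(\mathbf x)H(\mathbf y)\det[k_\varepsilon(x_i,y_j)],\qquad \mathbf x,\mathbf y\in\mathbb W.\tag{4.4}$$
Here $H$ is a determinant of continuous one-variable functions and has no zero in $\mathbb W$.

By (4.4), $\Pi$ is the cofactor matrix of $[k_\varepsilon(x_a,y_b)]_{a,b=0}^N$ up to nonzero row and column factors. Consequently the latter matrix is $(\Pi^{-1})^{\mathsf T}$ up to such factors. For $\mathbf y$ close to $\mathbf x$ it follows that the ratio of $\det[k_\varepsilon(x_i,y_j)]_{i,j=1}^N$ to $\prod_jk_\varepsilon(x_j,y_j)$ is exponentially close to $1$.

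Let $\mathbf y$ differ from $\mathbf x$ only in the $j$-th coordinate, and by a small amount. From (4.1) and (4.4),
$$\frac{R_\varepsilon(\mathbf x,\mathbf y)}{R_\varepsilon(\mathbf x,\mathbf x)}=\frac{H(\mathbf y)}{H(\mathbf x)}\,\mu_\varepsilon(x_j,y_j)\,(1+o(\varepsilon)),\qquad \mu_\varepsilon(z,z')=e^{(z'-z)^2/2\varepsilon}\frac{k_\varepsilon(z,z')}{k_\varepsilon(z,z)}.\tag{4.5}$$
The function $\mu_\varepsilon$ depends neither on $j$ nor on the other coordinates. By (4.1) it has the limit
$$\mu(x_j,y_j)=\frac{H(\mathbf x)}{H(\mathbf y)}\exp\int_{x_j}^{y_j}b_j\,dx_j .$$
This expression is continuous and nonzero, and satisfies $\mu(z,z')\mu(z',z'')=\mu(z,z'')$ for nearby points. Patching along $I$ gives a continuous $\phi:I\to\mathbb C\setminus\{0\}$ with $\mu(z,z')=\phi(z')/\phi(z)$ near the diagonal. Hence
$$\Psi(t,\mathbf x)=\text{const}\cdot H(\mathbf x)\prod_j\phi(x_j)\quad\text{satisfies}\quad\partial_j\Psi=b_j\Psi.\tag{4.6}$$

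Do this for each $t$, and normalize by $\Psi(t,\mathbf u)=1$ at a fixed $\mathbf u\in\mathbb W$. Since $\mathbf b$ is real and smooth, $\Psi$ is positive and jointly smooth on $(0,t_*)\times\mathbb W$.

By (4.6), $\Psi=\det[\psi_i(t,x_j)]$, where $\psi_i(t,x)$ is the antisymmetric extension of $\Psi$ evaluated at $\mathbf u$ with $u_i$ replaced by $x$. These functions are real and are smooth away from the points $u_k$. Expressing them in the analogous basis for a configuration disjoint from $\mathbf u$ shows that they are smooth everywhere.

We can now insert (4.2) into (4.5). This gives
$$\int_0^1\mathcal V(t,\mathbf x_\sigma)\,d\sigma-\mathcal V(t,\mathbf x)=-\lim\varepsilon^{-1}\log\Big|\frac{\mu_\varepsilon}{\mu}\Big|(x_j,y_j).$$
Differentiating at $y_j=x_j$ shows that $\partial_j\mathcal V$ is a function of $(t,x_j)$ alone, the same for every $j$. Thus $\mathcal V=\sum_jV(t,x_j)$ with $V$ smooth.

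Put $\mathcal H=\partial_t+\frac12\partial_x^2-V$. The definition of $\mathcal V$ now reads
$$\sum_i\psi_1\wedge\dots\wedge\mathcal H\psi_i\wedge\dots\wedge\psi_N=0.$$
Taking the exterior product with $\psi_i$ shows that $\mathcal H\psi_i$ is a linear combination of $\psi_1,\dots,\psi_N$, with coefficients smooth in $t$. Solving a linear ODE gives a new basis annihilated by $\mathcal H$. This changes $\Psi$ only by a positive function of $t$. Theorem 1.2 is proved. ∎

## 5 Proof of Theorem 1.3

Take $\Psi$ and $\psi_i$ from Theorem 1.2, and let $\mathcal F_t$ be the span of the $\psi_i(t,\cdot)$. A nonzero element of $\mathcal F_t$ has at most $n$ zeros. In this section $\lambda$ denotes an unknown function, which will turn out to be $\theta_1^2/\theta_2^2$. We often suppress $t$.

### 5.1 Pair forces give a polynomial space

Fix $\mathbf z=(z_3<\dots<z_N)$. The elements of $\mathcal F_t$ vanishing at $\mathbf z$ form a plane. If $\chi_1,\chi_2$ is a basis of it, then $\Psi(x,y,\mathbf z)$ is a nonzero constant times $\chi_1(x)\chi_2(y)-\chi_2(x)\chi_1(y)$. So $\lambda_{\mathbf z}=\chi_2/\chi_1$ is an injective map from $(0,z_3)$ to $\mathbb{RP}^1$.

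For $x<x'<y<y'<z_3$, the cross-ratio of its four values is
$$\frac{\Psi(x,y,\mathbf z)\Psi(x',y',\mathbf z)}{\Psi(x,y',\mathbf z)\Psi(x',y,\mathbf z)}=\exp\int_x^{x'}\!\!\int_y^{y'}\partial_2b_1\,dx_2\,dx_1.$$
For pair forces this does not depend on $\mathbf z$. Hence the maps $\lambda_{\mathbf z}$ are Möbius transforms of one another on their common domains. Normalize them at three fixed points and let $z_3\uparrow\pi$. We obtain a smooth map $\lambda:(0,t_*)\times I\to\mathbb{RP}^1$, injective in $x$. We are free to apply to it a Möbius transformation depending smoothly on $t$.

Take $\mathbf u\in\mathbb W$ and the basis $\Phi_i$ of $\mathcal F_t$ with $\Phi_i(u_k)=\delta_{ik}$. On $(0,u_1)$, each ratio $\Phi_i/\Phi_k$ with $i\ne k$ is one of the $\lambda_{\mathbf z}$. So the functions $m_i=\Phi_i/\Phi_1$, $i\ge2$, and their mutual ratios are nonconstant Möbius functions of $\lambda$. Any two of the $m_i$ therefore share either their zero or their pole. A shared pole would make $1,m_i,m_k$ linearly dependent, which is impossible.

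Thus $m_i=l_1/l_i$, for pairwise non-proportional polynomials $l_1,\dots,l_N$ of degree at most one in $\lambda$. It follows that $\Phi_i=w\prod_{k\ne i}l_k$ for a common function $w$. Since $u_1$ can be taken arbitrarily close to $\pi$, on any compact subinterval of $I$ where $\lambda$ is finite we have
$$\mathcal F_t=w\cdot\operatorname{span}\{1,\lambda,\dots,\lambda^n\},\qquad \Psi=C(t)\prod_jw(x_j)\prod_{j<k}(\lambda(x_k)-\lambda(x_j)).$$
The second formula shows that $w$ has no zeros and, when normalized at one point, is smooth in $(t,x)$. With $\beta=w_x/w$,
$$b_j=\beta(x_j)+\sum_{k\ne j}\frac{\lambda_x(x_j)}{\lambda(x_j)-\lambda(x_k)}.\tag{5.1}$$

### 5.2 The quartic

Put
$$Q=\lambda_x^2,\qquad B=\lambda_t+\tfrac12\lambda_{xx}+\beta\lambda_x,\qquad B_0=\mathcal Hw/w.$$
Since $\mathcal H(w\lambda^j)\in\mathcal F_t$, the expression
$$\tfrac12j(j-1)Q\lambda^{j-2}+jB\lambda^{j-1}+B_0\lambda^j$$
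is a polynomial in $\lambda$ of degree at most $n$, for $0\le j\le n$. As $n\ge2$, the cases $j=0,1,2$ show that $B_0,B,Q$ are polynomials in $\lambda$. By interpolation, their coefficients are smooth in $t$. Multiply by $\lambda^{2-j}$ and take differences at $j=n,n-1,n-2$. This gives
$$\deg Q\le4,\qquad \deg\{(n-1)Q+\lambda B\}\le3.\tag{5.2}$$

The relation $\lambda_x^2=Q(\lambda)$ with $\deg Q\le4$ is covariant under Möbius transformations, and $Q$ is determined by any subinterval. Writing $\lambda=\tan\alpha$, we therefore have $\alpha_x^2=\widehat Q(t,\alpha)$ throughout $I$, where $\widehat Q=\cos^4\!\alpha\;Q(\tan\alpha)$. Since $\alpha$ is strictly monotone,
$$\alpha_{xx}=\tfrac12\partial_\alpha\widehat Q.\tag{5.3}$$
This ODE extends $\lambda$ smoothly to $(0,t_*)\times\mathbb R$. Moreover, $\alpha_x$ has no zero in $I$, because a solution of (5.3) is even about each of its critical points.

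### 5.3 The walls are turning points

**Lemma 5.1.** *For every $t$, $\alpha_x(t,0)=\alpha_x(t,\pi)=0$.*

*Proof.* By symmetry it suffices to treat $0$. Suppose that $\alpha_x(t,0)\ne0$. Choose the coordinate so that $\lambda$ is finite on $[0,\pi/2]$ for times near $t$, and consider configurations in that interval. Then $\beta=(B-\lambda_t-\frac12\lambda_{xx})/\lambda_x$ is smooth up to $x=0$. By (5.1), the drift is smooth up to the face $0=x_1<x_2<\dots<x_N$. By Section 2.1, the process is normally reflected there.

We use the following classical fact. A normally reflected diffusion in $\{x_1\ge0\}$ with smooth compactly supported drift $\widehat{\mathbf b}$ has a positive transition density $\Gamma$, smooth up to the boundary, with $\partial_{y_1}\Gamma=2\widehat b_1\Gamma$ at $y_1=0$ (see [6, Chapter 5] and [12, Chapter IV]).

Formula (4.3) holds with this $\Gamma$ and with a cutoff $\chi$ that equals $1$ near a given point of the face and satisfies $\partial_1\chi=0$ on the face. Hence, for almost every $\mathbf x$ and all $\varepsilon$ in the sequence of (4.4), $P_\varepsilon(\mathbf x,\cdot)$ is smooth up to the face and satisfies the same boundary condition. It is positive on the face, by comparison with a killed reflected diffusion and Hopf's lemma.

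Fix such an $\mathbf x$. For $y,y'\in(0,x_3)$ put
$$\Phi(y,y')=\frac{P_\varepsilon(\mathbf x,(y,y',x_3,\dots,x_N))}{\Psi(t,y,y',x_3,\dots,x_N)},\qquad \gamma(y)=b_1(t,0,y,x_3,\dots,x_N),$$
with $\Phi$ extended antisymmetrically. Then $\Phi(0,y)>0$ and $\partial_1\Phi(0,y)=\gamma(y)\Phi(0,y)$. By (5.1),
$$\gamma(y)=\text{const}+\frac{\lambda_x(0)}{\lambda(0)-\lambda(y)},$$
so $\gamma$ is injective.

By (4.4) and (4.6), $\Phi$ is a $2\times2$ determinant of one-variable functions. It therefore satisfies the Plücker relation
$$\Phi(0,z)\Phi(y,y')=\Phi(0,y)\Phi(z,y')-\Phi(0,y')\Phi(z,y).$$
Divide by $z$ and let $z\downarrow0$. For some constant $C_\varepsilon\ne0$ we obtain
$$C_\varepsilon\,\Phi(y,y')=\Phi(0,y)\Phi(0,y')\{\gamma(y')-\gamma(y)\}.$$
It follows that, for small $\delta>0$,
$$\frac{\Phi(x_1,x_1+\delta)\,\Phi(x_2,x_2+\delta)}{\Phi(x_1,x_2)\,\Phi(x_1+\delta,x_2+\delta)}$$
is a cross-ratio of values of $\gamma$. It is nonzero and independent of $\varepsilon$.

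By (4.1), however, the denominator is at least $e^{-\delta^2/\varepsilon}$ for small $\varepsilon$. The numerator is $O(e^{-\kappa'/\varepsilon})$, with $\kappa'>0$ independent of small $\delta$. For $\delta$ small enough the ratio tends to zero, a contradiction. ∎

### 5.4 Identification of the parameters

By Lemma 5.1, $\lambda(0)$ and $\lambda(\pi)$ are zeros of $\widehat Q$. They are simple, since otherwise the solution of (5.3) would be constant. They are distinct points of $\mathbb{RP}^1$, since $\widehat Q$ is positive on the arc $\lambda(I)$ and changes sign at a simple zero.

Move them to $0$ and $\infty$, with $\lambda>0$ on $I$. After rescaling $\lambda$,
$$Q=\lambda(c_1+d_1\lambda+c_1\lambda^2),\qquad c_1>0,\quad d_1>-2c_1.$$
All these operations are smooth in $t$. By Lemma 2.1 there is a unique smooth $p(t)\in(-1,1)$ with $d/c=d_1/c_1$. Both $\lambda$ and $\theta_1^2/\theta_2^2$ run from $0$ to $\infty$ over an interval of length $\pi$. So $\int_0^\infty Q^{-1/2}d\lambda=\pi$ forces $c_1=c$, and then $\lambda=\theta_1^2/\theta_2^2$.

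By (2.2),
$$\frac{\lambda_x(x)}{\lambda(x)-\lambda(y)}=A_1(x-y)+A_1(x+y)-2A_2(x).$$
Thus (5.1) is the first line of (1.2), with $b=\beta-2nA_2$. Since $\deg Q=3$, (5.2) gives $\deg B\le2$. With $\varphi=\log\lambda$, we find
$$\varphi_t+\tfrac12\varphi_{xx}+\{b+n(A_1+A_2)\}\varphi_x=\frac B\lambda+\frac{n-1}2\varphi_x^2\in\operatorname{span}\{\lambda^{-1},1,\lambda\}.$$
As $c,h>0$, there are unique smooth $g_1,g_2,g_-$ for which this equals the right side of (2.3). Define $g_+$ by the differential equation in (1.3). Lemma 2.2 and $\varphi_x>0$ then give
$$b=g_1A_1+g_2A_2+g_+A_++g_-A_-.$$
The drift determines $\lambda$ up to Möbius transformations, hence $p$. It then determines the couplings, because $A_1,A_2,A_+,A_-$ are linearly independent.

It remains to show that $g_1>-\frac12$; the argument for $g_2$ is the same. Suppose that $2g_1(t)+1\le0$. Then $2g_1(s)+1\le C(t-s)$ for $s<t$ near $t$. In a small ball about a point $\mathbf x^*$ of the open face $x_1=0$, we have $x_1b_1=g_1+O(x_1^2)$. Put $\sigma=\eta+t-s$ and $f=e^{-x_1^2/2\sigma}$. In that ball,
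$$(\partial_s+L)f=-\frac{2g_1(s)+1+O(x_1^2)}{2\sigma}\,f\ge-C',$$
uniformly in $\eta>0$.

Condition on $|\mathbf X(t-\varepsilon)-\mathbf x^*|<\varepsilon$, an event of positive probability. By Itô's formula for $|\mathbf x-\mathbf x^*|^2$, the probability of leaving the ball by time $t$ is $O(\varepsilon)$. Apply Itô's formula to $f$ up to the exit time and let $\eta\to0$. The conditional probability of $X_1(t)=0$ is at least $e^{-\varepsilon/2}-O(\varepsilon)$, which is positive for small $\varepsilon$. But a determinantal solution has no particle on a wall at a fixed time. This contradiction proves Theorem 1.3. ∎

## 6 Concluding remarks and open problems

The elliptic processes of [9] exist only for a finite time. Theorem 1.1 also gives processes on $[0,\infty)$, for example when $\mathcal N\le0$ in (1.6). Together with Theorem 1.3, it lists all temporally homogeneous determinantal systems with pair forces and $N\ge3$. They are the models (1.2) with constant parameters and
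$$|p|<1,\qquad g_1,g_2>-\tfrac12,\qquad g_-\in\mathbb R,\qquad g_+=-(2N-2+g_1+g_2)p.$$
The noncolliding Jacobi process is the case $p=g_-=0$. Negative $p$ corresponds to a rhombic period lattice.

For general couplings, the one-particle function $G$ in (1.5) is given by the Feynman–Kac formula, or by the convergent series in the proof of Lemma 3.1. For constant $g_\nu$, (3.4) identifies it with a fundamental solution of the non-stationary Heun equation. We have given it in closed form only when all $g_\nu\in\{0,1\}$.

For $N=2$ every drift consists of pair forces, so the pair hypothesis of Theorem 1.3 is empty and Theorem 1.2 is the relevant statement. We have not treated the circle, unbounded intervals, the exceptional affine root systems, or the limit $N\to\infty$.

## A Identities for the Jacobi theta functions

### A.1 Proof of Lemma 2.1

The identities are analytic in $p\in(-1,1)$, so we may assume $p=q^2>0$. Then $\vartheta_\nu=2q^{1/4}\prod_m(1-p^m)\,\theta_\nu$ for $\nu=1,2$. We use the following formulas from [20, Chapter XXI], where (2.2) is one of the addition theorems.

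The Fourier series of the logarithmic derivatives give
$$A_0+A_3=2pA_+,\qquad A_0-A_3=2qA_-.\tag{A.1}$$
The derivatives of the theta quotients are
$$A_1-A_2=\frac{\vartheta_2(0)^2}2\,\frac{\vartheta_0\vartheta_3}{\vartheta_1\vartheta_2},\qquad A_0-A_3=\frac{\vartheta_2(0)^2}2\,\frac{\vartheta_1\vartheta_2}{\vartheta_0\vartheta_3}.\tag{A.2}$$
The squares are related by
$$\vartheta_2(0)^2\vartheta_0^2=\vartheta_3(0)^2\vartheta_1^2+\vartheta_0(0)^2\vartheta_2^2,\qquad \vartheta_2(0)^2\vartheta_3^2=\vartheta_0(0)^2\vartheta_1^2+\vartheta_3(0)^2\vartheta_2^2.\tag{A.3}$$
Landen's transformation gives $c=\vartheta_0(0)^2\vartheta_3(0)^2$ and $d=\vartheta_0(0)^4+\vartheta_3(0)^4$. Also $h=\vartheta_2(0)^4/4q$.

Squaring the first formula of (A.2) and using (A.3) gives the identity for $\varphi_x^2$. Multiplying the two formulas of (A.2) gives $A_-\varphi_x=h$. The logarithmic derivative of the first gives $\varphi_{xx}/\varphi_x=2pA_+-A_1-A_2$. The heat equation $p\,\partial_p\vartheta_\nu=-\frac12\partial_x^2\vartheta_\nu$ then gives
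$$p\,\partial_p\varphi=-\tfrac12\{\varphi_{xx}+(A_1+A_2)\varphi_x\}=-pA_+\varphi_x.$$

For all $|p|<1$, Jacobi's triple product shows that $c,h>0$ and
$$\frac dc+2=4\prod_{m\ge1}\Big(\frac{1+p^{2m-1}}{1-p^{2m-1}}\Big)^8.$$
This product increases from $0$ to $\infty$ with positive derivative. Finally, $\varphi_x^2\ge d+2c>0$ and $\varphi(0+)=-\infty$, so $\varphi_x>0$. ∎

### A.2 Products of powers

Let $dp/dt=\mathcal Np$ and $\psi=\prod_\nu\vartheta_\nu^{a_\nu}$, with constants satisfying $\sum_\nu a_\nu=\mathcal N$. The heat equation gives
$$\frac{(\partial_t+\frac12\partial_x^2)\psi}{\psi}=-\frac{\mathcal N-1}2\sum_\nu a_\nu A_\nu'-\frac12\sum_{\mu<\nu}a_\mu a_\nu(A_\mu-A_\nu)^2.$$
The functions
$$(A_\mu-A_\nu)^2+A_\mu'+A_\nu'\quad(\mu\ne\nu),\qquad A_1'+\frac c{4\lambda},\qquad A_2'+\frac{c\lambda}4$$
are elliptic and have no poles, so they are independent of $x$. The right side above is therefore $-\frac12\sum_\nu a_\nu(a_\nu-1)A_\nu'$ plus a function of $t$. This is the one-variable case of [13, Corollary 3.1], and it yields (3.4).
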